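\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A short construction of semiclassical states for logarithmic Schr\"odinger equations with potentials unbounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract:} We give a short proof of the theorems of C.~Zhang and X.~Zhang on positive solutions of
\[
-\e^2\Delta v+V(x)v=v\log v^2\quad\text{in }\R^N
\]
that concentrate at local minima or minimax points of a potential $V\ge -C(1+|x|^2)$. Both cases follow from one constrained minimization and one inequality for the harmonic oscillator. An appendix shows that one clause of the original theorem on minima, the uniqueness of the maximum point, requires slightly more than continuity of $V$.}
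\end{minipage}
\end{center}

\section{Introduction and main results}

Let $N\ge1$. We are concerned with positive solutions of
\begin{equation}\label{P}
\begin{cases}
-\e^2\Delta v+V(x)v=v\log v^2 &\text{in }\R^N,\\
v(x)\to0 &\text{as }|x|\to\infty,
\end{cases}
\end{equation}
for small $\e>0$. They describe standing waves in the wave mechanics of Bia\l ynicki-Birula and Mycielski \cite{BM}. If $\e=1$ and $V$ is a constant $\mu$, then the only positive solution, up to translation, is $e^{\mu/2}U$ (see \cite{dAMS,Tr}), where
\[
U(x)=e^{(N-|x|^2)/2},\qquad -\Delta U=U\log U^2 .
\]

For potentials bounded below, Alves and Ji \cite{AJ} obtained concentration at a local minimum by penalization and nonsmooth critical point theory, and An \cite{An} treated the fractional equation. Luo and Niu \cite{LN} carried out a Lyapunov--Schmidt reduction for $N\ge3$ and bounded potentials with nondegenerate critical points. Explicit solutions for the repulsive harmonic potential are studied in \cite{CS}. The results reproved here are due to Zhang and Zhang \cite{ZZ}, who allow $V$ to tend to $-\infty$. Their first assumptions are as follows.
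\begin{enumerate}
\item[(V0)] $\liminf_{|x|\to\infty}V(x)|x|^{-2}>-\infty$.
\item[(V1)] $V\in C(\R^N)$, and $V_0:=\min_\Omega V<\min_{\partial\Omega}V$ for some bounded domain $\Omega$.
\end{enumerate}
Put $\mathcal V=\{x\in\Omega\mid V(x)=V_0\}$.

\begin{theorem}\label{th1}
Assume (V0) and (V1). For all small $\e>0$, problem \eqref{P} has a positive solution $v_\e$, with a global maximum point $x_\e\in\Omega$, such that the following hold.
\begin{itemize}
\item[(i)] As $\e\to0$, $\dist(x_\e,\mathcal V)\to0$ and $v_\e(x_\e+\e\,\cdot)\to e^{V_0/2}U$ in $H^1(\R^N)$.
\item[(ii)] $v_\e(x)\le Ce^{-c\e^{-2}|x-x_\e|^2}$ in $\R^N$, with $C,c>0$ independent of $\e$.
\item[(iii)] All local maximum points of $v_\e$ lie within $o(\e)$ of $x_\e$. If $N=1$, or if $V$ is Dini (for instance H\"older) continuous near $\mathcal V$, then $x_\e$ is the only one.
\end{itemize}
\end{theorem}

Local maxima and saddle points of $V$ are covered by the following conditions, which go back to del Pino and Felmer \cite{dPF2}.
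\begin{enumerate}
\item[(V2)] $V\in C^1(\R^N)$. There are a smooth bounded open set $\Omega$ and nonempty closed sets $\mathcal B_0\subset\mathcal B\subset\Omega$, with $\mathcal B$ connected, such that
\[
\mu_0:=\inf_{\gamma\in\mathcal T}\max_{\mathcal B}V\circ\gamma>\sup_{\mathcal B_0}V,
\qquad \mathcal T=\{\gamma\in C(\mathcal B,\Omega)\mid \gamma=\mathrm{id}\text{ on }\mathcal B_0\}.
\]
\item[(V3)] The tangential derivative $\partial_TV$ has no zero on $\partial\Omega\cap\{V=\mu_0\}$.
\end{enumerate}

\begin{theorem}\label{th2}
Assume (V0), (V2) and (V3). For all small $\e>0$, problem \eqref{P} has a positive solution $v_\e$ such that the following hold.
\begin{itemize}
\item[(i)] $v_\e$ has exactly one local maximum point $x_\e$, and $x_\e\in\Omega$. As $\e\to0$, $V(x_\e)\to\mu_0$, $\nabla V(x_\e)\to0$ and $v_\e(x_\e+\e\,\cdot)\to e^{\mu_0/2}U$ in $H^1(\R^N)$.
\item[(ii)] $v_\e(x)\le Ce^{-c\e^{-2}|x-x_\e|^2}$ in $\R^N$, with $C,c>0$ independent of $\e$.
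\end{itemize}
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{ZZ} (arXiv version), with one correction. There the uniqueness in Theorem \ref{th1}(iii) is asserted for every continuous $V$. That assertion is false, as Appendix \ref{app} shows. Every other conclusion is proved here under the original hypotheses, and the proofs do not use the appendix. We do not treat the extensions in \cite{ZZ} to competing potentials, singular potentials and multiple solutions.
\end{remark}

The only earlier proof under (V0) that we know is the one in \cite{ZZ}. It changes $V$ at infinity, adds a functional to compensate for this change, and penalizes the nonlinearity outside $\Omega$. It then uses the mountain pass theorem, concentration compactness, the classification of positive solutions and a half-space limit problem. Theorem \ref{th2} needs a further minimax argument on a Nehari manifold and an analysis of peaks near $\partial\Omega$.

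None of these steps occurs below. We replace $\log u^2$ by $\log\min\{u^2,\psi^2\}$, where $\psi$ is a fixed Gaussian slightly above $U$. The energy becomes a harmonic oscillator form plus a bounded term, and we minimize it near $U$ with prescribed mass and centre of mass. The Lagrange multipliers add an affine function to the potential. This affine function turns out to be the tangent plane of a $C^1$ function $\Phi_\e$ close to $V$. Thus for each centre $\xi$ we obtain a positive solution of
\[
-\Delta u+\big(V(\xi+\e x)-\Phi_\e(\xi)-\e\nabla\Phi_\e(\xi)\cdot x\big)u=u\log u^2,
\]
and it remains to find a critical point of $\Phi_\e$ in $\Omega$. A single inequality, Lemma \ref{key}, gives both the convergence $u\to U$ and the differentiability of $\Phi_\e$. No linearized operator is inverted and no fixed point theorem is used.

Several ingredients are borrowed. Continuing a nonlinearity linearly above a threshold, and removing the change by comparison, is the idea of \cite{dPF1}; see also \cite{MVS}. Gaussian thresholds and barriers, and the absorption of a negative quadratic potential by $-\log u^2$, appear in \cite{ZZ}. Finite-dimensional reduction for semiclassical states goes back to \cite{FW,ABC,Li}, and reduction by convexity to \cite{Am}. Minimization with prescribed barycentres is used in \cite{CPS}. The role of the harmonic oscillator in the linearization at $U$ is known \cite{dAMS}, and identities like \eqref{poh} are used to locate peaks in \cite{Wa,LN}.

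Section \ref{sec2} constructs $\Phi_\e$. Theorems \ref{th1} and \ref{th2} are deduced in Sections \ref{sec3} and \ref{sec4}.

\begin{notation}
Integrals are over $\R^N$ unless indicated, and $|\cdot|_p$ is the $L^p$ norm. We put $\rho(x)=1+|x|^2$ and $m=|U|_2^2=e^N\pi^{N/2}>4$. The space
\[
\Sigma=\Big\{u\in H^1(\R^N)\ \Big|\ \|u\|^2:=\int|\nabla u|^2+\rho u^2<\infty\Big\}
\]
embeds compactly in $L^2$. For $q\in C(\R^N)$, $\Sigma_q$ is the Hilbert space with squared norm $\|u\|^2+\int|q|u^2$. A modulus of continuity $\omega$ is Dini if $\int_0^1\omega(r)r^{-1}dr<\infty$.
\end{notation}

\section{Modified problem and preliminaries}\label{sec2}

Set
\[
\delta=\frac1{3(N+5)},\qquad \phi=Ue^{\delta\rho},\qquad \psi=Ue^{3\delta\rho/2}.
\]
Then $U<\phi<\psi\le Ce^{-|x|^2/3}$. We truncate at $\psi$ and use $\phi$ as a barrier. Direct computation gives
\[
-\log\psi^2=(1-3\delta)\rho-(N+1),\qquad
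-\frac{\Delta\phi}{\phi}-\log\psi^2=\delta\big((1-4\delta)|x|^2-2N-3\big).
\]
Hence there is $R=R(N)$ such that
\begin{equation}\label{bar}
-\log\psi^2\ge\tfrac12\rho,\qquad -\Delta\phi-\phi\log\psi^2\ge\tfrac\delta2\rho\,\phi\qquad\text{for }|x|\ge R.
\end{equation}
Since $\log\psi^2(x)-\log\phi^2(x-h)\ge\delta\rho-2|h||x|$, we also have
\begin{equation}\label{shift}
\phi(\cdot-h)\le\psi\qquad\text{for }|h|\le\delta.
\end{equation}

Let $g(t)=t\log\min\{t^2,1\}$ and $G(t)=2\int_0^tg$. Both are bounded and continuous, and $G$ is even. As $g'\le2$ almost everywhere, $G(t)-2t^2$ is concave. For $q\in C(\R^N)$ define
\[
E_q(u)=\int|\nabla u|^2+(q-\log\psi^2)u^2-\int\psi^2G(u/\psi),\qquad u\in\Sigma_q .
\]
The last integral is bounded and of class $C^1$ on $L^2$, by dominated convergence. So $E_q\in C^1(\Sigma_q)$, and its critical points solve
\begin{equation}\label{EL}
-\Delta u+(q-\log\psi^2)u=\psi\,g(u/\psi).
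\end{equation}
If $|u|\le\psi$, then \eqref{EL} reads $-\Delta u+qu=u\log u^2$, and
\begin{equation}\label{true}
E_q(u)=\int|\nabla u|^2+qu^2-u^2\log u^2+u^2 .
\end{equation}
In particular $U$ is a critical point of $E_0$.

\begin{lemma}\label{key}
Let $q\ge-\delta\rho$, and let $u,z\in\Sigma_q$ satisfy $|u|_2=|z|_2$, $|u-U|_2\le\delta$ and $|z-U|_2\le\delta$. If $E_q'(u)=0$, then
\[
E_q(z)-E_q(u)\ge\delta\|z-u\|^2-(N+3)\Big|\int x(z^2-u^2)\Big|^2 .
\]
\end{lemma}

\begin{proof}
Put $w=z-u$ and $d=\int x(z^2-u^2)$. Since $E_q'(u)w=0$ and $G(t)-2t^2$ is concave,
\[
E_q(z)-E_q(u)\ge\int|\nabla w|^2+(q-\log\psi^2-2)w^2\ge(1-4\delta)\|w\|^2-(N+3)|w|_2^2 .
\]
The operator $-\Delta+\rho$ has eigenvalues $N+1,N+3,N+5,\dots$, and its first two eigenspaces are spanned by $U$ and by $x_1U,\dots,x_NU$. Let $\Pi$ be the $L^2$ projection onto their sum. Then $|w|_2^2\le\frac1{N+5}\|w\|^2+|\Pi w|_2^2$. As $\frac2{N+5}=6\delta$, this gives
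\[
E_q(z)-E_q(u)\ge2\delta\|w\|^2-(N+3)|\Pi w|_2^2 .
\]
Now $2Uw=(z^2-u^2)+(2U-u-z)w$ and $|2U-u-z|_2\le2\delta$. Therefore
\[
\Big|\int Uw\Big|\le\delta\|w\|,\qquad \Big|\int xUw\Big|\le\tfrac12|d|+\delta\|w\|,
\]
and
\[
|\Pi w|_2^2=\frac1m\Big|\int Uw\Big|^2+\frac2m\Big|\int xUw\Big|^2\le|d|^2+2\delta^2\|w\|^2 .
\]
The lemma follows because $2(N+3)\delta\le1$.
\end{proof}

From now on $V$ is continuous and satisfies (V0), and $D$ is an open ball containing $\overline\Omega$. All limits as $\e\to0$ in this section are uniform in $\xi\in D$. The function $W(x)=V(\xi+\e x)-V(\xi)$ satisfies
\begin{equation}\label{W}
W\to0\ \text{ locally uniformly},\qquad W\ge-o(1)\rho\ \text{ in }\R^N.
\end{equation}
Indeed, $|W|\le o(1)$ for $|x|\le\e^{-1/2}$ by continuity. For $|x|\ge\e^{-1/2}$, (V0) gives $W\ge-C(1+\e^2|x|^2)\ge-2C\e|x|^2$.

\begin{proposition}\label{min}
For all small $\e$ and all $\xi\in D$ there are $a\in\R$, $b\in\R^N$ and a critical point $u$ of $E_q$, where $q=W-a-b\cdot x$, such that
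\[
\int u^2=m,\qquad \int xu^2=0,\qquad 0<u\le\phi,\qquad q\ge-\tfrac\delta2\rho .
\]
As $\e\to0$, we have $a\to0$, $b\to0$, and $u\to U$ in $\Sigma$ and in $C^1_{\rm loc}$.
\end{proposition}

\begin{proof}
\emph{Minimization.} We minimize $E_W$ on
\[
\mathcal M=\Big\{u\in\Sigma_W\ \Big|\ \int u^2=m,\ \int xu^2=0,\ |u-U|_2\le\delta\Big\}.
\]
The function $U$ is a limit in $\Sigma$ of even $C_0^\infty$ functions of mass $m$. So $\mathcal M\neq\emptyset$ and, by \eqref{W}, $\inf_{\mathcal M}E_W\le E_0(U)+o(1)$. The set $\mathcal M$ is weakly closed, by the compact embedding and the bound $|\int x(z^2-u^2)|\le|z-u|_2\|z+u\|$. On $\mathcal M$, the functional $E_W$ is the sum of a bounded $L^2$-continuous term and of $\int|\nabla u|^2+(W+(1-3\delta)\rho)u^2$, which is the square of an equivalent norm on $\Sigma_W$. Hence a minimizer $u$ exists. Replacing it by $|u|$, we may assume $u\ge0$.

By Lemma \ref{key} at the critical point $U$ of $E_0$, and by \eqref{W},
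\[
\delta\|u-U\|^2\le E_0(u)-E_0(U)\le E_W(u)-E_0(U)+o(1)\|u\|^2\le o(1)(1+\|u\|^2).
\]
Thus $u\to U$ in $\Sigma$, and the constraint $|u-U|_2\le\delta$ is inactive for small $\e$.

\emph{Multipliers.} The functions $u,x_1u,\dots,x_Nu$ are linearly independent. So there are Lagrange multipliers $a,b$ with $E_q'(u)=0$ for $q=W-a-b\cdot x$. Fix $\zeta\in C_0^\infty$ with $\zeta\ge0$, $\zeta\not\equiv0$. Then $(a,b)$ solves the linear system
\begin{equation}\label{mult}
\int(a+b\cdot x)\,p\,\zeta u=\tfrac12E_0'(u)(p\zeta)+\int Wp\,\zeta u,\qquad p=1,x_1,\dots,x_N .
\end{equation}
Its matrix tends to the Gram matrix of $1,x_1,\dots,x_N$ in $L^2(\zeta U\,dx)$, which is invertible, and its right side tends to $0$. Hence $a,b\to0$, and $q\ge-\frac\delta2\rho$ for small $\e$. By \eqref{EL}, $|\Delta u|\le C_r(u+1)$ in each ball $B(0,r)$. Interior $L^s$ estimates \cite[Chapter 9]{GT} then bound $u$ in $W^{2,s}_{\rm loc}$ for every $s<\infty$, so $u\to U$ in $C^1_{\rm loc}$.

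\emph{Comparison.} For small $\e$ the function $\eta=(u-\phi)^+\in\Sigma_q$ therefore vanishes on $B(0,R)$. Put $Q=q-\log\psi^2$. By \eqref{bar} and \eqref{EL},
\begin{equation}\label{sub}
Q>0,\qquad -\Delta u+Qu\le0\le-\Delta\phi+Q\phi\qquad\text{for }|x|\ge R .
\end{equation}
We may test with $\eta$, because $\phi\eta\le u^2$. This gives $\int|\nabla\eta|^2+Q\eta^2\le0$. So $u\le\phi$, and
\begin{equation}\label{eq}
-\Delta u+qu=u\log u^2 .
\end{equation}
Finally we use V\'azquez's maximum principle \cite{Va}: a nontrivial $u\ge0$ is positive in a ball if $\Delta u\le\beta(u)$ wherever $u$ is small, where $\beta$ is continuous and nondecreasing near $0$, $\beta(0)=0$ and $\int_{0^+}(s\beta(s))^{-1/2}ds=\infty$. It applies in every large ball with $\beta(s)=-4s\log s$. Hence $u>0$.
\end{proof}

For each $\e$ and $\xi$ choose one such triple $(u,a,b)$, and define
\[
\Phi_\e(\xi)=V(\xi)+a,\qquad\text{so that}\qquad q(x)=V(\xi+\e x)-\Phi_\e(\xi)-b\cdot x .
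\]
Then $\Phi_\e\to V$ uniformly on $D$.

\begin{proposition}\label{red}
For small $\e$, $\Phi_\e\in C^1(D)$ and $\e\nabla\Phi_\e(\xi)=b$.
\end{proposition}

\begin{proof}
Fix $\e$ so small that, for all $\xi\in D$, we have $|u-U|_2\le\delta/2$, $|b|\le1$, and the matrix in \eqref{mult} is invertible. Let $\tilde u,\tilde b,\tilde q$ correspond to $\tilde\xi=\xi+\e h$, and put $z=\tilde u(\cdot-h)\in\Sigma_q$. Then $\int z^2=m$ and $\int xz^2=mh$. For small $h$ we have $|z-U|_2\le\delta$, and $z\le\psi$ by \eqref{shift}. So \eqref{true} applies to $u$, $\tilde u$ and $z$.

Testing \eqref{eq} with $u$ gives $E_q(u)=m$, and likewise $E_{\tilde q}(\tilde u)=m$. Moreover,
\[
q(x+h)-\tilde q(x)=\Phi_\e(\tilde\xi)-\Phi_\e(\xi)-b\cdot h+(\tilde b-b)\cdot x .
\]
Integrating this against $\tilde u^2$, we find
\[
E_q(z)-E_q(u)=E_q(z)-E_{\tilde q}(\tilde u)=m\big(\Phi_\e(\tilde\xi)-\Phi_\e(\xi)-b\cdot h\big).
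\]
Lemma \ref{key} now gives the first inequality in
\begin{equation}\label{two}
\frac\delta m\|z-u\|^2-C|h|^2\le\Phi_\e(\tilde\xi)-\Phi_\e(\xi)-b\cdot h\le(\tilde b-b)\cdot h+C|h|^2 .
\end{equation}
The second follows from the first by exchanging $\xi$ and $\tilde\xi$.

Let $h\to0$. As $|\tilde b-b|\le2$, \eqref{two} shows that $z\to u$, and hence $\tilde u\to u$, in $\Sigma$. By \eqref{mult}, $\tilde b\to b$. Thus $b$ is continuous in $\xi$, and the middle term of \eqref{two} is $o(|h|)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

The next statement serves for both theorems.

\begin{proposition}\label{sol}
For small $\e$, let $\xi_\e\in D$ be critical points of $\Phi_\e$ with $V(\xi_\e)\to\mu$. Then \eqref{P} has positive solutions $v_\e$ whose local maximum points all lie within $o(\e)$ of $\xi_\e$. If $x_\e$ is a global maximum point, then
\[
v_\e(x_\e+\e\,\cdot)\to e^{\mu/2}U\ \text{ in }H^1(\R^N),\qquad v_\e(x)\le Ce^{-|x-x_\e|^2/(3\e^2)} .
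\]
If $N=1$, or if $V$ has a fixed Dini modulus on the balls $B(\xi_\e,2\e)$, then there is no other local maximum point for small $\e$.
\end{proposition}

\begin{proof}
Let $u$ correspond to $\xi_\e$. By Proposition \ref{red}, $b=0$. So \eqref{eq} shows that
\[
v_\e(x)=e^{\Phi_\e(\xi_\e)/2}\,u\Big(\frac{x-\xi_\e}\e\Big)
\]
solves \eqref{P}. By \eqref{sub}, $\Delta u>0$ for $|x|>R$, so $u$ has no local maximum there. For $|x|\le R$ we have $\nabla u\to-xU$ uniformly. Hence all local maximum points of $u$ tend to $0$. In particular $x_\e=\xi_\e+\e y_\e$ with $y_\e\to0$. Thus $u(\cdot+y_\e)\to U$ in $H^1$, and $u(\cdot+y_\e)\le\psi$ by \eqref{shift}. Since $\Phi_\e(\xi_\e)\to\mu$, the convergence and the decay of $v_\e$ follow.

Under either of the last hypotheses, $u\to U$ in $C^2(B(0,1))$. For $N=1$ this is immediate from \eqref{eq}. In the other case, \eqref{eq} and the $C^1_{\rm loc}$ convergence show that on $B(0,2)$ the functions $u$ and $\Delta u$ are uniformly bounded and $\Delta u$ has a fixed Dini modulus. By the Schauder estimate for Dini data \cite{XJW}, these facts make $D^2u$ uniformly bounded and equicontinuous on $B(0,1)$, which gives the convergence. As $D^2U(0)$ is negative definite, $u$ is strictly concave in a fixed ball about $0$. So it has only one local maximum point.
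\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\xi_\e$ minimize $\Phi_\e$ on $\overline\Omega$. Since $\Phi_\e\to V$ uniformly, $V(\xi_\e)\to V_0$. By (V1), $\dist(\xi_\e,\mathcal V)\to0$, and $\mathcal V$ is a compact subset of $\Omega$. So for small $\e$, $\xi_\e$ is an interior minimum point and $\nabla\Phi_\e(\xi_\e)=0$. Proposition \ref{sol} gives (i)--(iii).
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec4}

\begin{lemma}\label{C1}
If $V\in C^1(\R^N)$, then $\nabla\Phi_\e\to\nabla V$ uniformly on $D$.
\end{lemma}

\begin{proof}
Equation \eqref{eq} implies
\begin{equation}\label{poh}
(\partial_jq)\,u^2=\partial_j\big(|\nabla u|^2+qu^2-u^2\log u^2+u^2\big)-2\operatorname{div}(\partial_ju\,\nabla u).
\end{equation}
On $B(0,1+1/\e)$ we have $|q|\le C\rho$, so $|\Delta u|\le C\rho\psi$ by \eqref{EL}. The interior gradient estimate then gives $u+|\nabla u|\le Ce^{-c/\e^2}$ for $|x|=1/\e$. Integrating \eqref{poh} over $B(0,1/\e)$, dividing by $\e$ and using Proposition \ref{red}, we get
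\[
\int_{B(0,1/\e)}\big(\nabla V(\xi+\e x)-\nabla\Phi_\e(\xi)\big)u^2\,dx=o(1).
\]
The lemma follows, because $u\le\phi$, $\int u^2=m$, and $\nabla V$ is bounded and uniformly continuous on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $S_\sigma=\{x\in\overline\Omega\mid|V(x)-\mu_0|\le\sigma\}$. By (V2) and (V3), for every small $\sigma>0$ the set $S_{4\sigma}$ misses $\mathcal B_0$, and $\partial_TV\ne0$ on $S_{4\sigma}\cap\partial\Omega$. Fix such a $\sigma$. For small $\e$ we have $|\Phi_\e-V|\le\sigma$ on $\overline\Omega$ and, by Lemma \ref{C1}, $\partial_T\Phi_\e\ne0$ on $S_{4\sigma}\cap\partial\Omega$. We claim that $\Phi_\e$ has a critical point in $S_{3\sigma}$.

Suppose not. Near each point of $S_{3\sigma}$ there is then a smooth vector field, tangent to $\partial\Omega$, along which $\Phi_\e$ has derivative less than $-1$. A partition of unity yields a smooth field $X$ on $\overline\Omega$, tangent to $\partial\Omega$ and zero outside $S_{4\sigma}$, with
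\[
X\cdot\nabla\Phi_\e\le0\ \text{ on }\overline\Omega,\qquad X\cdot\nabla\Phi_\e\le-1\ \text{ on }S_{3\sigma}.
\]
Its flow $\chi_t$ preserves $\Omega$ and fixes the points of $\mathcal B_0$. Choose $\gamma\in\mathcal T$ with $V\circ\gamma\le\mu_0+\sigma$, so that $\Phi_\e\circ\gamma\le\mu_0+2\sigma$. All points of $\overline\Omega$ with $|\Phi_\e-\mu_0|\le2\sigma$ belong to $S_{3\sigma}$. Hence $\gamma_1=\chi_{4\sigma}\circ\gamma\in\mathcal T$ satisfies $\Phi_\e\circ\gamma_1\le\mu_0-2\sigma$. Then $V\circ\gamma_1\le\mu_0-\sigma$, contrary to the definition of $\mu_0$.

Since $\sigma$ is arbitrarily small, there are critical points $\xi_\e\in\overline\Omega$ of $\Phi_\e$ with $V(\xi_\e)\to\mu_0$. By Lemma \ref{C1}, $\nabla V(\xi_\e)\to0$. By (V3), the points $\xi_\e$ therefore stay away from $\partial\Omega$. As $V$ is locally Lipschitz, Proposition \ref{sol} gives (i) and (ii).
\end{proof}

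\appendix
\section{The maximum point need not be unique}\label{app}

We show that the extra hypothesis in Theorem \ref{th1}(iii) cannot be omitted. The example builds on the classical fact that a function with continuous Laplacian may have unbounded second derivatives.

Let $N=2$, with polar coordinates $(r,\theta)$. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $t_k=\exp(-100^k)$ and
\[
V=r^2+\sum_{k\ge1}2^{-k}P_k,\qquad P_k=\Theta(r/t_k^2)\cos^2\theta+\Theta(r/t_k)\sin^2\theta .
\]
Each $P_k$ is smooth, even and nondecreasing in $r$. It equals $0$ for $r\le t_k^2$ and $1$ for $r\ge2t_k$, and $r|\nabla P_k|+r^2|D^2P_k|\le C$. So $V$ is even and satisfies (V0) and (V1), with $\Omega=B(0,1)$, $V_0=0$ and $\mathcal V=\{0\}$.

\begin{proposition}
For this $V$, let $v_\e$ be any positive solutions of \eqref{P} that satisfy (i) and (ii) of Theorem \ref{th1} for some points $x_\e$. If $\e=t_k^{10}$ and $k$ is large, then $v_\e$ has at least two global maximum points.
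\end{proposition}

\begin{proof}
It suffices to show that $0$ is not a local maximum point of $v_\e$, and that $v_\e$ is even.

\emph{The origin is not a local maximum point.} Suppose it is one for $v=v_\e$, with $\e$ fixed. As $\Delta v$ is locally bounded, the circular means of $v$ are $v(0)+O(r^2)$. So $\int_{B(0,2s)}|v-v(0)|\le Cs^4$ for small $s$. Let
\[
\eta_s=\big(\Theta(r/s)-\Theta(r)\big)r^{-2}\cos2\theta .
\]
Then $\Delta\eta_s$ is $O(s^{-4})$ for $r\le2s$, zero for $2s\le r\le1$, and independent of $s$ for $r\ge1$. Hence $\int\eta_s\Delta v=\int(v-v(0))\Delta\eta_s$ stays bounded as $s\to0$. Since $v\in C^1$, the equation gives $\e^2\Delta v=v(0)V+\text{const}+O(r)$ on $B(0,2)$. So $\int\eta_sV$ stays bounded too. But integration in $\theta$ and monotone convergence give
\[
\lim_{s\to0}\int\eta_sV=\frac\pi2\sum_j2^{-j}\int_0^\infty\big(\Theta(r/t_j^2)-\Theta(r/t_j)\big)\frac{dr}r=\frac\pi2\sum_j2^{-j}\log\frac1{t_j}=\infty ,
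\]
a contradiction.

\emph{Location of the peak.} Let $\e=t_k^{10}$, so that $t_{k+1}=\e^{10}$. Put
\[
u(x)=v_\e(\e x),\quad z(x)=u(-x),\quad q(x)=V(\e x),\quad y_\e=x_\e/\e,\quad Z(x)=\nabla V(x)-2x .
\]
Then $u\le Ce^{-c|x-y_\e|^2}$, the field $Z$ is odd, and $|Z|\le C/r$. Identity \eqref{poh} remains valid, since $q\in C\cap W^{1,1}_{\rm loc}$ and $u\in W^{2,s}_{\rm loc}$ for all $s<\infty$. It integrates to
\begin{equation}\label{bal}
\int\nabla V(\e x)\,u^2=0 .
\end{equation}
The function $V_k=r^2+\sum_{j\le k}2^{-j}P_j$ satisfies $|\nabla V_k|\ge2r$ and $|D^2V_k|\le Ct_k^{-4}$. Also $\nabla(V-V_k)$ is $O(1/r)$ and vanishes for $r\ge2\e^{10}$. So \eqref{bal} gives
\[
2|x_\e|\le|\nabla V_k(x_\e)|\le C(\e t_k^{-4}+\e^8)\le Ct_k^6 .
\]
Hence $|x-y_\e|\ge\frac12t_k^{-8}$ wherever $|\e x|\ge t_k^2$. Since $Z=0$ for $2\e^{10}\le r\le t_k^2$, we obtain
\[
|Z(\e\,\cdot)u|_{4/3}\le C\Big(\int_{|x|\le2\e^9}|\e x|^{-4/3}\Big)^{3/4}+Ce^{-1/\e}\le C\e^2 .
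\]
The function $Z(\e\,\cdot)uz$ is odd, so \eqref{bal} can be written as $2\e\int xu^2=\int Z(\e x)\,u\,(z-u)$. Therefore
\begin{equation}\label{cm}
\Big|\int xu^2\Big|\le C\e\,|z-u|_4 .
\end{equation}
In particular $\int xu^2\to0$. By (i) and (ii), $\int(x-y_\e)u^2\to0$ as well. Thus $y_\e\to0$, and $u\to U$ in $H^1$ and, by the equation, in $C^1_{\rm loc}$.

\emph{Evenness.} Choose $R_1\ge R$, independent of $k$, with $u\le e^{-1}$ outside $B(0,R_1)$. For large $k$ we have $u<\phi$ in that ball. Outside it, $-\Delta u\le u\log u^2$ because $V\ge0$, and $-\Delta\phi\ge\phi\log\phi^2$ by \eqref{bar}. As $s\log s^2$ decreases on $(0,e^{-1})$, testing with $(u-\phi)^+$ gives $u\le\phi$. So $u$ is a critical point of $E_q$ on $\Sigma_q=\Sigma$, and $E_q(z)=E_q(u)$ by symmetry. Lemma \ref{key}, \eqref{cm} and the Sobolev inequality yield
\[
\delta\|z-u\|^2\le C\Big|\int xu^2\Big|^2\le C\e^2\|z-u\|^2 .
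\]
Hence $z=u$ for large $k$.
\end{proof}

\end{document}
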